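\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the separation of near maxima\\ for the two-dimensional discrete Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding and Zeitouni that the discrete Gaussian free field in a planar box of side $N$ is unlikely to have two near maxima at a distance between $r$ and $N/r$. The proof estimates one fractional moment of a sum over pairs, and yields an explicit bound that is uniform in $N$.
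\end{abstract}

\section{Introduction}

Let $V_N=\{0,\ldots,N-1\}^2$. The discrete Gaussian free field (GFF) $\{\eta^N_v: v\in V_N\}$ is the centered Gaussian process whose covariance is the Green function of simple random walk killed on the boundary of $V_N$. Put $m_N=\E\max_{v\in V_N}\eta^N_v$, and write $|\cdot|$ for the Euclidean norm. Ding and Zeitouni \cite[Theorem 1.1]{DZ} showed that two vertices at which the field comes near $m_N$ lie at either microscopic or macroscopic distance. We prove their theorem in the following form.

\begin{theorem}\label{thm-location}
For every $0<c<1/(2\sqrt{2\pi})$,
$$\lim_{r\to\infty}\,\sup_{N}\,\P\big(\exists u,v\in V_N:\ r\leq |u-v|\leq N/r \mbox{ and } \eta^N_u,\eta^N_v\geq m_N-c\log\log r\big)=0\,.$$
\end{theorem}

In \cite{DZ} the constant $c>0$ is unspecified, and $N$ is sent to infinity before $r$. Theorem~\ref{thm-location} will follow from a quantitative estimate.

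\begin{theorem}\label{thm-rate}
For every $\theta\in(2/3,1)$ there is a constant $C$ such that, for all $N\geq 1$, $r\geq 2$ and $\lambda\in\R$,
$$\P\big(\exists u,v\in V_N:\ r\leq |u-v|\leq N/r \mbox{ and } \eta^N_u+\eta^N_v\geq 2m_N-2\lambda\big)\leq C\,\e^{\theta\sqrt{2\pi}\,\lambda}\,(\log r)^{1-3\theta/2}\,.$$
\end{theorem}

\noindent{\bf Related work.} The counterpart of Theorem~\ref{thm-location} for branching Brownian motion is due to Arguin, Bovier and Kistler \cite{ABK}. For the GFF, the theorem is an input to the convergence of the centered maximum \cite{BDZ} and of the extremal process \cite{BL}; see \cite{Biskup} for a survey.

The proof in \cite{DZ} first bounds, from both sides, the expected maximum of $\eta^N_u+\eta^N_v$ over the pairs in question. This uses the modified branching random walk, tail bounds for the maximum of a branching random walk (BRW), and estimates on the number of particles behind the leader. The bounds on the expectation are then converted into a statement about probabilities by contradiction, using a sprinkling argument, a tightness lemma and a doubly exponential bound on the lower tail. Ding, Roy and Zeitouni \cite[Lemma 3.3]{DRZ} extended the theorem to general log-correlated fields, again through two-sided bounds on that expectation and an amplification argument. We take from \cite{DZ} the idea of treating $\eta^N_u+\eta^N_v$ as a Gaussian process indexed by pairs, and from \cite{BZ,DZ} the passage to a larger box and the comparison with a tree. The other steps just listed are not needed here.

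Our comparison tool is Kahane's inequality \cite{Kahane}. Its use to transfer fractional moments from a tree to a log-correlated field is standard in multiplicative chaos; see, e.g., \cite{DRSV,Lacoin}. The estimate that we need on the tree, Proposition~\ref{prop-brw}, is known. Hu and Shi \cite[Theorem 1.6]{HS} proved it up to a factor $n^{o(1)}$, and the sharp form follows from a tail bound of Madaule \cite[Proposition 2.1]{Madaule}. We do not rely on these results, and give a one-page proof instead. It splits paths at their first passage over a barrier, as in Bramson \cite{Bramson} and A\"id\'ekon \cite{Aidekon}, and closes a recursion for a fractional moment, in the spirit of the work of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT} on pinning models. To our knowledge, this recursion and the factorization in Proposition~\ref{prop-compare} are new.

\medskip

\noindent{\bf The strategy of the proof.} Let $N\approx 2^n$, and let $t_n$ be the usual centering for the maximum of a BRW of depth $n$. Two vertices at distance $2^k$ have $n-k$ scales in common and $k$ scales of their own. In the units of the BRW, one therefore expects the best such pair to reach the height $t_{n-k}+t_k$, which falls short of $t_n$ by a multiple of $\log(k\wedge(n-k))$.

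A fractional moment turns this into a proof. In Section~\ref{sec-compare} we bound the moment of order $1/4$ of an exponential sum over pairs at distance about $2^k$ by $Cf(k)f(n-k)$, where $f(n)$ is the moment of order $1/2$ of the BRW partition function. In Section~\ref{sec-brw} we show by induction that $f(n)\leq C\e^{\gamma t_n}$, for a suitable parameter $\gamma$. Markov's inequality and a sum over $k$ finish the proof in Section~\ref{sec-gff}. One elementary estimate, \eqref{eq-sum} below, closes the induction and also controls the sum over $k$.

\medskip

\noindent{\bf Discussion.} The logarithmic fluctuations of the BRW maximum found in \cite[Theorem 1.2]{HS} suggest that the constant $1/(2\sqrt{2\pi})$ is optimal. We do not prove this. The paper \cite{DZ} also treats the number of near maxima, the gap between the two highest values, and the right tail of the maximum. Of these results we recover only the upper bound on the number of near maxima, in the remark at the end.

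\medskip

\noindent{\bf Three facts about the Gaussian free field.} Set
$$\sigma=\sqrt{\tfrac{2\log 2}{\pi}}\,,\qquad c^*=2\sqrt{\log 2}\,,\qquad t_0=0\,,\qquad t_n=c^*n-\tfrac{3}{2c^*}\log n\quad (n\geq 1)\,,$$
and note that $c^*/\sigma=\sqrt{2\pi}$.

The first fact is the Markov property. If $V_N+w\subset V_{N'}$, then $\{\eta^{N'}_{v+w}:v\in V_N\}$ has the law of $\eta^N$ plus an independent centered Gaussian field. By Jensen's inequality,
\begin{equation}\label{eq-jensen}
\E\,\Phi(\eta^N)\leq \E\,\Phi\big((\eta^{N'}_{v+w})_{v\in V_N}\big)\qquad\mbox{for every convex }\Phi:\R^{V_N}\to\R\,.
\end{equation}
In particular, $m_N$ is nondecreasing in $N$.

The second is the standard estimate on the Green function away from the boundary; see \cite[Lemma 2.2]{BZ}. For $v\in V_{2^n}$ let $\phi_v=\sigma^{-1}\eta^{2^{n+2}}_{v+(2^{n+1},2^{n+1})}$. Then, with an absolute constant $C$,
\begin{equation}\label{eq-cov}
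\big|\E\,\phi_u\phi_v-\big(n-\log_2(|u-v|\vee 1)\big)\big|\leq C\qquad\mbox{for all }u,v\in V_{2^n}\,.
\end{equation}

The third is the theorem of Bramson and Zeitouni \cite[Theorem 1.2]{BZ} that $m_{2^n}=\sigma t_n+O(1)$. By monotonicity it gives
\begin{equation}\label{eq-mN}
m_N\geq \sigma t_n-C\qquad\mbox{for }2^{n-1}<N\leq 2^n\,.
\end{equation}
This fact, which is also an input to \cite{DZ}, serves only to translate between $m_N$ and $t_n$. If the theorems are stated with the explicit centering $2\sqrt{2/\pi}\,(\log N-\frac38\log\log N)$ in place of $m_N$, it is not needed.

\section{Comparison with branching random walk}\label{sec-compare}

In this section we bound a sum over pairs for the GFF in terms of the BRW. From now on we fix $\theta\in(2/3,1)$ and put
$$\gamma=\theta c^*\,,\qquad p=3\theta/2\in(1,3/2)\,.$$
The letter $C$ denotes constants that depend only on $\theta$ and may change from line to line.

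\subsection{The branching random walk and its centering}

Consider the rooted tree in which each vertex has four children, with i.i.d.\ standard Gaussian variables on its edges. Let $T_n$ be the $n$-th generation, and let $X_v$ be the sum of the variables on the path from the root to $v$. We call $\{X_v:v\in T_n\}$ a BRW of depth $n$, and define
$$W_n=\sum_{v\in T_n}\e^{2\gamma X_v}\,,\qquad f(n)=\E\sqrt{W_n}\,.$$
Thus $f(0)=1$, and $f(n)<\infty$ for all $n$.

Since $\e^{\gamma t_n}=\e^{\gamma c^*n}n^{-p}$ for $n\geq 1$, and since $p>1$, we have for all integers $n,\ell\geq 1$
\begin{equation}\label{eq-sum}
\sum_{k=\ell}^{n-\ell}\e^{\gamma(t_k+t_{n-k}-t_n)}=\sum_{k=\ell}^{n-\ell}\Big(\frac1k+\frac1{n-k}\Big)^p\leq C\,\ell^{1-p}\,.
\end{equation}

\subsection{Comparison of the sum over pairs at one scale}

For $k\geq 1$ define
$$\mathcal P_k=\{(u,v)\in V_N\times V_N:\ 2^k\leq |u-v|<2^{k+1}\}\,,\qquad
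Q_k=\sum_{(u,v)\in\mathcal P_k}\e^{2\gamma(\eta^N_u+\eta^N_v)/\sigma}\,.$$
Our aim is the following factorization.

\begin{prop}\label{prop-compare}
If $N\leq 2^n$ and $1\leq k\leq n-1$, then $\E\, Q_k^{1/4}\leq Cf(k)f(n-k)$.
\end{prop}

We use Kahane's inequality \cite{Kahane} (see also \cite[Theorem 2.1]{RV}) for the concave function $s\mapsto s^q$, where $0<q<1$. It states that if $(Y_i)$ and $(Z_i)$ are finite centered Gaussian vectors with $\E Z_iZ_j\leq \E Y_iY_j$ for all $i,j$, then for all weights $w_i\geq 0$
\begin{equation}\label{eq-kahane}
\E\Big(\sum_i w_i\e^{Y_i-\frac12\E Y_i^2}\Big)^q\leq \E\Big(\sum_i w_i\e^{Z_i-\frac12\E Z_i^2}\Big)^q\,.
\end{equation}
Bounded errors in the covariances cost only a constant factor.

\begin{lemma}\label{lem-kahane}
Let $0<q<1$ and $K\geq 0$. Let $(Y_i)$ and $(Z_i)$ be finite centered Gaussian vectors with $\E Z_iZ_j\leq \E Y_iY_j+K$ and $\E Y_i^2\leq \E Z_i^2+K$ for all $i,j$. Then
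$$\E\Big(\sum_i\e^{Y_i}\Big)^q\leq \e^{qK}\,\E\Big(\sum_i\e^{Z_i}\Big)^q\,.$$
\end{lemma}

\begin{proof}
Let $G$ be an independent centered Gaussian variable of variance $K$. Replacing every $Y_i$ by $Y_i+G$ multiplies the left side by $\E\e^{qG}\geq 1$. Now apply \eqref{eq-kahane} to $(Y_i+G)$ and $(Z_i)$, with the weights $w_i=\e^{\frac12(\E Y_i^2+K)}\leq \e^{K+\frac12\E Z_i^2}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop-compare}]
For $v\in V_{2^n}$ and $0\leq j\leq n$, let $B_j(v)$ be the dyadic box of side $2^j$ that contains $v$. Attach independent standard Gaussian variables $a_B,a'_B,a''_B$ to each dyadic box $B$, and set
$$R_v=\sum_{j=k}^{n-1}a_{B_j(v)}\,,\qquad R'_v=\sum_{j=0}^{k-1}a'_{B_j(v)}\,,\qquad R''_v=\sum_{j=0}^{k-1}a''_{B_j(v)}\,.$$
The field $R$ is constant on each dyadic box $B$ of side $2^k$, and its values $R_B$ form a BRW of depth $n-k$. Inside each such box, $R'$ and $R''$ are BRWs of depth $k$. We compare $\phi_u+\phi_v$ with
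$$Z_{uv}=2R_u+R'_u+R''_v\,,\qquad (u,v)\in\mathcal P_k\,.$$

Since $|u-v|\geq 2^k$, the estimate \eqref{eq-cov} gives
\begin{equation}\label{eq-var}
\E(\phi_u+\phi_v)^2\leq 2n+2(n-k)+C=\E Z_{uv}^2+C\,.
\end{equation}
Next take $(u,v),(u',v')\in\mathcal P_k$, and let $j$ be the smallest integer in $[k,n]$ with $B_j(u)=B_j(u')$. Then $\E R_uR_{u'}=n-j$. The four points are within distance $2^{j+3}$ of one another, so by \eqref{eq-cov} each of
$$\E\phi_u\phi_{u'}\,,\quad \E\phi_v\phi_{v'}\,,\quad \E\phi_u\phi_{v'}\,,\quad \E\phi_v\phi_{u'}$$
is at least $n-j-C$. Moreover, if $\E R'_uR'_{u'}=i\geq 1$, then $u$ and $u'$ share a box of side $2^{k-i}$, and so $\E\phi_u\phi_{u'}\geq n-k+i-C\geq n-j+i-C$. The same reasoning applies to $R''$ and $v,v'$. Adding the four bounds,
\begin{equation}\label{eq-cross}
\E(\phi_u+\phi_v)(\phi_{u'}+\phi_{v'})\geq 4(n-j)+\E R'_uR'_{u'}+\E R''_vR''_{v'}-C=\E Z_{uv}Z_{u'v'}-C\,.
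\end{equation}

The variable $Q_k^{1/4}=\exp(\frac14\log Q_k)$ is a convex function of $\eta^N$, because the logarithm of a sum of exponentials is convex. We apply \eqref{eq-jensen}, and then Lemma~\ref{lem-kahane} with \eqref{eq-var} and \eqref{eq-cross}, to get
$$\E\,Q_k^{1/4}\leq \E\Big(\sum_{(u,v)\in\mathcal P_k}\e^{2\gamma(\phi_u+\phi_v)}\Big)^{1/4}\leq C\,\E\,\tilde Q^{1/4}\,,\qquad\mbox{where }\ \tilde Q=\sum_{(u,v)\in\mathcal P_k}\e^{2\gamma Z_{uv}}\,.$$

It remains to bound $\E\,\tilde Q^{1/4}$. For dyadic boxes $B,D$ of side $2^k$, write $B\sim D$ if $B\times D$ meets $\mathcal P_k$. For each $B$ there are at most $25$ such $D$. The sums $W'_B=\sum_{u\in B}\e^{2\gamma R'_u}$ and $W''_D=\sum_{v\in D}\e^{2\gamma R''_v}$ have the law of $W_k$, and are independent of each other and of $R$. By subadditivity of the square root,
$$\tilde Q^{1/2}\leq \Big(\sum_{B\sim D}\e^{4\gamma R_B}W'_BW''_D\Big)^{1/2}\leq \sum_{B\sim D}\e^{2\gamma R_B}\sqrt{W'_B}\sqrt{W''_D}\,.$$
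Hence $\E(\tilde Q^{1/2}\mid R)\leq 25f(k)^2\sum_B\e^{2\gamma R_B}$. The last sum has the law of $W_{n-k}$, so Jensen's inequality yields
$$\E\,\tilde Q^{1/4}\leq \E\sqrt{\E(\tilde Q^{1/2}\mid R)}\leq 5f(k)f(n-k)\,.\qedhere$$
\end{proof}

\section{A fractional moment of the branching random walk}\label{sec-brw}

In this section we estimate $f(n)$.

\begin{prop}\label{prop-brw}
For all $n\geq 0$, we have $f(n)\leq C\e^{\gamma t_n}$.
\end{prop}

\begin{proof}
Realize the variable on each edge as the endpoint of an independent Brownian motion run for unit time. Each $v\in T_j$ then carries a Brownian path $(X_v(s))_{s\leq j}$ that ends at $X_v$.

Let $\epsilon=(c^*-\gamma)/2$. Choose $n_0\geq 3$ so that $t_n/n\geq\gamma+\epsilon$ for all $n\geq n_0$. Fix $n\geq n_0$ and put $\alpha=t_n/n\leq c^*$. Then
$$\alpha-\gamma\geq\epsilon\,,\qquad 2\gamma-\alpha\geq c^*/3\,,\qquad \frac{\alpha^2}{2}\geq \log 4-\frac{3\log n}{2n}\,.$$
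Let $S$ be a standard Brownian motion. By the Cameron--Martin formula and the last inequality, every nonnegative path functional $F$ satisfies
\begin{equation}\label{eq-tilt}
\E\sum_{v\in T_j}F\big((X_v(s)-\alpha s)_{s\leq j}\big)=4^j\e^{-\alpha^2j/2}\,\E\big[\e^{-\alpha S_j}F(S)\big]\leq n^{3j/(2n)}\,\E\big[\e^{-\alpha S_j}F(S)\big]\,.
\end{equation}

Let $x\geq 1$ be a number to be chosen later, and let $\tau$ be the time at which $S$ first hits $x$. Constants that depend on $x$ are written $C_x$. Let $L_j$ be the set of $v\in T_j$ whose path meets the line $s\mapsto x+\alpha s$ for the first time during $(j-1,j]$. Let $W_n^\circ$ be the contribution to $W_n$ of the vertices whose paths never meet this line. Every other vertex of $T_n$ belongs to, or descends from a member of, one of the sets $L_1,\ldots,L_n$. Therefore
$$W_n=W_n^\circ+\sum_{j=1}^n\sum_{v\in L_j}\e^{2\gamma X_v}W^{(v)}\,,$$
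where, for $v\in T_j$, the variable $W^{(v)}$ is a copy of $W_{n-j}$ independent of the path of $v$. Subadditivity of the square root and Jensen's inequality give
\begin{equation}\label{eq-split}
f(n)\leq \sqrt{\E W_n^\circ}+\sum_{j=1}^n f(n-j)\,\E\sum_{v\in L_j}\e^{\gamma X_v}\,.
\end{equation}

\noindent{\bf Step 1: paths that stay below the line.} By the reflection principle, on the event $\{\tau>n\}$ the variable $x-S_n$ has density
$$\frac{\e^{-(x-y)^2/(2n)}}{\sqrt{2\pi n}}\big(1-\e^{-2xy/n}\big)\leq \frac{xy}{n^{3/2}}\,,\qquad y>0\,.$$
Thus \eqref{eq-tilt} with $j=n$ yields
\begin{equation}\label{eq-below}
\e^{-2\gamma t_n}\,\E W_n^\circ\leq n^{3/2}\,\E\big[\e^{(2\gamma-\alpha)S_n};\tau>n\big]\leq x\int_0^\infty y\,\e^{(2\gamma-\alpha)(x-y)}\,dy\leq C_x\,.
\end{equation}

\noindent{\bf Step 2: paths that meet the line.} The density of $\tau$ is at most $xs^{-3/2}$, so $\P(j-1<\tau\leq j)\leq Cxj^{-3/2}$ for $j\geq 2$. The same bound holds for $j=1$ because $x\geq 1$. By the strong Markov property at $\tau$,
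$$\E\big[\e^{-(\alpha-\gamma)S_j};\,j-1<\tau\leq j\big]\leq \e^{-(\alpha-\gamma)x+(\alpha-\gamma)^2/2}\,\P(j-1<\tau\leq j)\leq Cx\e^{-\epsilon x}j^{-3/2}\,.$$
Put $\rho_j=n^{j/n}/j$, so that $\e^{\gamma\alpha j}=\e^{\gamma t_j}\rho_j^{-p}$. Since $s^{1/s}$ is decreasing on $[3,\infty)$, we have $\rho_j\leq 1$ for $3\leq j\leq n$, and $\rho_1,\rho_2\leq 2$. Using \eqref{eq-tilt} and $p<3/2$, we obtain
\begin{equation}\label{eq-above}
\E\sum_{v\in L_j}\e^{\gamma X_v}\leq Cx\e^{-\epsilon x}\,\e^{\gamma\alpha j}\rho_j^{3/2}=Cx\e^{-\epsilon x}\,\e^{\gamma t_j}\rho_j^{3/2-p}\leq Cx\e^{-\epsilon x}\,\e^{\gamma t_j}\,.
\end{equation}

\noindent{\bf Step 3: induction.} Let $K_n=\max_{0\leq i\leq n}\e^{-\gamma t_i}f(i)$. Inserting \eqref{eq-below} and \eqref{eq-above} into \eqref{eq-split} gives
$$\e^{-\gamma t_n}f(n)\leq C_x+Cx\e^{-\epsilon x}K_{n-1}\sum_{j=1}^n\e^{\gamma(t_j+t_{n-j}-t_n)}\,.$$
The term $j=n$ of the sum equals $1$, and the rest is bounded by \eqref{eq-sum} with $\ell=1$. We can therefore choose $x$, depending only on $\theta$, so that
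$$\e^{-\gamma t_n}f(n)\leq C_x+\tfrac12K_{n-1}\qquad\mbox{for all }n\geq n_0\,.$$
By induction, $K_n\leq \max(K_{n_0-1},2C_x)$ for all $n$.
\end{proof}

\section{Near maxima of the Gaussian free field}\label{sec-gff}

We now combine the two propositions.

\begin{proof}[\bf Proof of Theorem~\ref{thm-rate}]
We may assume that $N\geq r^2$, since otherwise the event is empty. Choose $n$ with $2^{n-1}<N\leq 2^n$, and let $\ell=\lfloor\log_2 r\rfloor\geq 1$. A pair with $r\leq|u-v|\leq N/r$ belongs to $\mathcal P_k$ for some $k\in[\ell,n-\ell]$. If it satisfies $\eta^N_u+\eta^N_v\geq 2m_N-2\lambda$, then $Q_k^{1/4}\geq \e^{\gamma(m_N-\lambda)/\sigma}$. By Markov's inequality, \eqref{eq-mN}, and Propositions~\ref{prop-compare} and~\ref{prop-brw}, the probability in the theorem is at most
$$\e^{-\gamma(m_N-\lambda)/\sigma}\sum_{k=\ell}^{n-\ell}\E\,Q_k^{1/4}\leq C\e^{\gamma\lambda/\sigma}\sum_{k=\ell}^{n-\ell}\e^{\gamma(t_k+t_{n-k}-t_n)}\leq C\e^{\gamma\lambda/\sigma}\,\ell^{1-p}\,,$$
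where the last step is \eqref{eq-sum}. Finally, $\gamma/\sigma=\theta\sqrt{2\pi}$, $p=3\theta/2$ and $\ell\geq\frac12\log r$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm-location}]
Apply Theorem~\ref{thm-rate} with $\lambda=c\log\log r$. For every $N$, the probability in Theorem~\ref{thm-location} is at most
$$C(\log r)^{1-\theta(3/2-c\sqrt{2\pi})}\,.$$
Since $3/2-c\sqrt{2\pi}>1$, the exponent is negative once $\theta$ is close enough to $1$.
\end{proof}

\noindent{\bf Remark.} Let $A_{N,\lambda}=\{v\in V_N:\eta^N_v\geq m_N-\lambda\}$, with $2^{n-1}<N\leq 2^n$. By \eqref{eq-cov}, Lemma~\ref{lem-kahane} applies to $2\gamma\phi_v$ and $2\gamma\sum_{j=0}^{n-1}a_{B_j(v)}$. Together with \eqref{eq-jensen}, it gives $\E(\sum_v\e^{2\gamma\eta^N_v/\sigma})^{1/2}\leq Cf(n)$. Proposition~\ref{prop-brw} and \eqref{eq-mN} then yield $\E\sqrt{\#A_{N,\lambda}}\leq C\e^{\theta\sqrt{2\pi}\,\lambda}$, which implies the upper bound in \cite[Theorem 1.2]{DZ}.

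\end{document}
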